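\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FG}{\mathcal{F}(\Gamma)}
\newcommand{\FGo}{\mathcal{F}(\Gamma)^{\circ}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Bounded forms on subvarieties]{Bounded differential forms and
the birational type of subvarieties of orthogonal modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's low slope criterion for subvarieties of
orthogonal modular varieties, in which the extension theory for holomorphic
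tensors is replaced by one elementary estimate on a polydisc.
The same estimate also lets us remove the rank condition from the criterion.
\end{abstract}

\maketitle


\section{Introduction}\label{sec: intro}

A modular form that vanishes to high order relative to its weight
forces the modular variety to be of general type.
The Lang conjecture predicts that the subvarieties are then of general type
as well, except for those lying in some proper algebraic subset.
For orthogonal modular varieties, Ma \cite{Ma1} proved an effective result
in this direction, allowing both branch divisors and singularities.
The purpose of this article is to give a simpler proof of it.

Let $L$ be a lattice of signature $(2,n)$ with $n\geq 3$,
let $\D$ be its Hermitian symmetric domain,
and let $\FG=\Gamma\backslash\D$ for a subgroup
$\Gamma<{\rm O}^{+}(L)$ of finite index.
The tangent spaces of $\D$ carry a quadratic form, canonical up to scalars.
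For a subvariety $Y\subset\FG$ not contained in the branch locus of
$\D\to\FG$, the rank of this form on a general tangent space of $Y$ is
denoted by $\rk(Y)$, and $Y$ is \textit{nondegenerate} if $\rk(Y)=\dim Y$.
One calls $Y$ of \textit{Freitag general type} (\cite{Fr}) if
a smooth projective model of $Y$ has holomorphic tensors
$\omega_0\ne0,\ \omega_1=f_1\omega_0,\ \dots,\ \omega_M=f_M\omega_0$,
where the rational functions $f_i$ generate a field of transcendence degree
$\dim Y$.

For $0<p\leq n$ we write $s_p(F)$ for the largest of the reflective, cusp
and elliptic slopes of a modular form $F$; these are recalled in
\S\ref{ssec: slope}.
The forms with $s_p(F)<p$ cut out an algebraic subset $Z_p\subset\FG$,
and those with $s_p(F)\leq p$ cut out $Z_p'\subset Z_p$.

\begin{theorem}[\cite{Ma1} Theorem 1.1]\label{thm: main}
Suppose that a subvariety $Y\subset\FG$ is not contained in the branch locus
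and that $\rk(Y)\geq p$. Then $Y$ is

(1) of general type, provided that it is nondegenerate and
$Y\not\subset Z_p$;

(2) of Freitag general type, provided that $Y\not\subset Z_p$;

(3) not rationally connected, provided that $Y\not\subset Z_p'$.
\end{theorem}

The proof in \cite{Ma1} attaches a tensor $\omega(F)$ to a modular form $F$,
extends it over a resolution of a toroidal compactification, and restricts
the result to $Y$.
Most of the work lies in the extension.
It is carried out in turn for branch divisors, boundary divisors,
and interior and boundary singularities,
and it relies on the Reid--Tai--Weissauer criterion \cite{We}
and on Tai's reduction to cyclic groups \cite{Ta}.
We keep Ma's tensor, and also the concluding device of multiplying $F$ by
auxiliary modular forms (\cite{GHS}, \cite{Ma1}).
We replace the whole extension argument by Proposition \ref{prop: bounded},
whose proof takes about a page.
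It uses neither the theorem of Weissauer nor that of Tai,
and no resolution of the compactification is constructed.

The proposition concerns individual $p$-forms, so it is not tied to the tensor
$\omega(F)$.
Combining it with the metric method of Cadorel \cite{Ca}, we obtain the
following complement, which is not used in the proof of Theorem \ref{thm: main}.

\begin{theorem}[\S\ref{ssec: no rank}]\label{thm: no rank}
Let $Y\subset\FG$ be any subvariety of dimension $\geq p$ not contained in the
branch locus.
Then $Y$ is of general type if $Y\not\subset Z_p$,
and is not uniruled if $Y\not\subset Z_p'$.
\end{theorem}

Two earlier ideas lie behind the proposition.
Reading the eigenvalues of an automorphism as fractional orders of vanishing
goes back to Reid and Tai (\cite{Re}, \cite{Ta}),
and was applied to $p$-forms by Weissauer \cite{We}.
Measuring poles by the order of a local covering is the orbifold viewpoint of
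Cadorel--Rousseau--Taji \cite{CRT};
Cadorel--Diverio--Guenancia \cite{CDG} apply it, for Bergman metrics,
directly on a resolution of the subvariety.
Our contribution is to show that, in this position, all three of Ma's slope
conditions can be used at once and without any extension theorem for quotient
singularities.

\subsection{Outline of proof}

Let $F$ have weight $pm$.
In tube domain coordinates, $\omega(F)$ is a constant linear combination of
tensor products of the multivalued $p$-forms $F^{1/m}dz_K$.
Hence it is enough to see that these forms are bounded near a general point of
each divisor in a smooth model of $Y$.
A loop around the divisor singles out one element $\gamma$ of the local
isotropy group, of order $e$ say, so no reduction to cyclic groups is needed.
Dividing $F$ by the $m$-th power of the equation of the boundary removes the
difference between boundary and interior points.
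At a point where the elliptic slope imposes no condition,
the bound follows from Cramer's rule and the eigenvalues of $\gamma$.
At the remaining points, a holomorphic $p$-form on the chart acquires a pole of
order at most $1-1/e$, and the slope condition supplies a zero of at least this
order.

The article proceeds as follows.
\S\ref{sec: tensor} contains the definitions,
\S\ref{sec: bounded} the estimate,
and \S\ref{sec: subvar} the proofs of the two theorems.


\section{Tensors and slopes}\label{sec: tensor}

In this section we write down the tensor $\omega(F)$ and recall the notions
needed to state Theorem \ref{thm: main}.
The slopes of a $\Gamma$-modular form $F$ in \cite{Ma1} agree with those of
$F^2$ as a $\langle\Gamma,-{\rm id}\rangle$-modular form,
so we assume throughout that $-{\rm id}\in\Gamma$.
The open set over which $\D\to\FG$ is unramified is denoted by $\FGo$.

\subsection{The tensor}\label{ssec: tensor}

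The domain $\D$ is a component of
$\{[\xi]\in\proj L_{\C} \mid (\xi,\xi)=0,\ (\xi,\bar\xi)>0\}$.
Let $\xi$ be a local frame of the tautological line bundle $\mathcal{L}$,
viewed as a function with values in $L_{\C}$, and put $g_\xi=(d\xi,d\xi)$.
As $(\xi,\xi)=(\xi,d\xi)=0$, we have $g_{c\xi}=c^2g_\xi$ for every unit $c$.
This is the quadratic form that defines $\rk(Y)$.
It induces a bilinear form $\wedge^pg_\xi$ on $\wedge^pT\D$,
whose matrix consists of the $p\times p$ minors of the matrix of $g_\xi$.

A modular form of weight $k$ is a $\Gamma$-invariant section
$F=F_\xi\,\xi^{\otimes k}$ of $\mathcal{L}^{\otimes k}$.
When $k=pm$ with $m$ even, the section
\begin{equation*}
\omega(F)=F_\xi\cdot(\wedge^pg_\xi)^{\otimes m/2}
\end{equation*}
of $(\Omega^p_{\D})^{\otimes m}$ is independent of $\xi$.
It is therefore $\Gamma$-invariant, and descends to $\FGo$.
A matrix of rank $\geq p$ has a nonzero $p\times p$ minor, so
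\begin{equation}\label{eqn: nonzero}
\omega(F)|_Y\not\equiv0
\quad\text{if}\quad F|_Y\not\equiv0 \ \text{ and } \ \rk(Y)\geq p.
\end{equation}

Let $l\in L$ be a primitive isotropic vector, i.e., a $0$-dimensional cusp.
Such vectors exist because $L$ is indefinite of rank $\geq5$.
Choose an isotropic $l'\in L_{\Q}$ with $(l,l')=1$. The frame
\begin{equation}\label{eqn: tube}
\xi=l'+z-\tfrac12(z,z)\,l, \qquad z\in\langle l,l'\rangle^{\perp}_{\C},
\end{equation}
identifies $\D$ with the tube domain ${\rm Im}\,z\in\mathcal{C}$,
where $\mathcal{C}$ is the positive cone.
For this frame we write $F$ instead of $F_\xi$.
Take linear coordinates $z_1,\dots,z_n$, and let $dz_K=\bigwedge_{i\in K}dz_i$
for a set $K$ of $p$ indices.
Since $g_\xi=(dz,dz)$ has constant coefficients, we have
\begin{equation}\label{eqn: constant}
\omega(F)=\sum a_{K_1\cdots K_m}\,
(F^{1/m}dz_{K_1})\otimes\cdots\otimes(F^{1/m}dz_{K_m}),
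\qquad a_{K_1\cdots K_m}\in\C.
\end{equation}

\subsection{Toroidal charts}\label{ssec: chart}

As in \cite{Ma1}, we fix a toroidal compactification $X$ of $\FG$ defined by
nonsingular fans.
We use the following standard description (\cite{AMRT}, \cite{GHS}, \cite{Ma2}).
Each $P\in X$ has a neighborhood of the form $V/G$.
Here $V$ is a small neighborhood of a point in the smooth partial
compactification of $\D/\Lambda$, where $\Lambda$ is the translation lattice of
a $0$-dimensional cusp.
(One can use any such cusp if $P\in\FG$, and an adjacent one if $P$ lies over a
$1$-dimensional cusp.)
The finite group $G$ acts faithfully on $V$, and linearly in suitable
coordinates centered at this point. Moreover:

\begin{itemize}
\item[(T1)]
There are $0\leq d\leq n$ and a basis $v_1,\dots,v_n$ of $\Lambda$ with
$v_1,\dots,v_d\in\overline{\mathcal{C}}$ such that, for the dual coordinates
$z_i$ and $q_j=\exp(2\pi iz_j)$, the functions
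$q_1,\dots,q_d,z_{d+1},\dots,z_n$ are coordinates on $V$.
The boundary is the divisor of $q=q_1\cdots q_d$, with $q=1$ when $P\in\FG$.
In particular $q\,dz_K$ is holomorphic on $V$.
So is every modular form, by the Koecher principle.
\item[(T2)]
The map $V\to V/G$ is unramified over $\FGo$.
It is also unramified at general points of the boundary,
since $-{\rm id}\in\Gamma$ (\cite{Ma2}).
Its ramification divisors thus come from those of $\D\to\FG$,
and they have index $2$ (\cite{GHS} Corollary 2.13).
\end{itemize}

\subsection{Slopes}\label{ssec: slope}

Let $\gamma\in G$.
By (T2) the quasi-reflections in $G$ have order $2$,
so $\langle\gamma\rangle$ contains at most one.
Let $H_\gamma$ be the subgroup it generates, or the trivial group if there is
none.
Then $V/H_\gamma$ is smooth, and $\gamma$ acts on it with eigenvalues
$\exp(2\pi i\beta_j)$, where $0\leq\beta_j<1$.
The sum of the $p$ smallest $\beta_j$ is the Reid--Tai sum $RT_p(\gamma)$.
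Let $S_p$ be the set of singular points of $X$ at which $RT_p(\gamma)<1$ for
some $\gamma\in G$ with $\gamma\notin H_\gamma$.

The elliptic slope involves the choice of a toric resolution of $V/C$ for each
cyclic subgroup $C<G$. This means the following.
Take coordinates $x_1,\dots,x_n$ in which a generator of $C$ acts by
$x_j\mapsto\exp(2\pi i\alpha_j)x_j$.
Put $N=\Z^n+\Z\alpha$, where $\alpha=(\alpha_1,\dots,\alpha_n)$,
and subdivide $\R_{\geq0}^n$ into cones spanned by bases of $N$.
With respect to the lattice $\Z^n$, the same fan defines a modification
$\tilde V\to V$, and the resolution is $\tilde V/C$.
A ray with primitive generator $w\in N$ gives a divisor $D\subset\tilde V$.
The ramification index $r_D$ of $\tilde V\to\tilde V/C$ along $D$ is the order
of $w$ in $N/\Z^n$.
Since $r_Dw$ is primitive in $\Z^n$, a holomorphic function
$f=\sum a_\lambda x^\lambda$ vanishes along $D$ to order
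\begin{equation}\label{eqn: toric order}
\nu_D(f)=r_D\wt_w(f), \qquad\text{where}\quad
\wt_w(f)=\min\{\langle\lambda,w\rangle\mid a_\lambda\ne0\}.
\end{equation}

By a \textit{test divisor} we mean one of the following, for any chart $V/G$:
\begin{itemize}
\item a ramification divisor $D\subset V$, with $r_D=2$;
\item a boundary divisor $D\subset V$, with $r_D=1$;
\item if $P\in S_p$, an exceptional divisor $D\subset\tilde V$ with $r_D>1$,
for any $C$.
\end{itemize}
For a modular form $F$ of weight $k>0$ we set
\begin{equation}\label{eqn: slope}
s_p(F)=\sup_D\ \frac{k\,(r_D-1+\nu_D(q))}{\nu_D(F)},
\end{equation}
where $D$ runs over the test divisors.
The three kinds of divisors give, respectively, the reflective, cusp and
elliptic slopes of \cite{Ma1} \S4.1.
(The last is expressed there in terms of $\nu_E=\nu_D/(r_D-1)$.
We need no condition at exceptional divisors with $r_D=1$.)
If $A$ is a modular form of weight $k'$, then \eqref{eqn: slope} and the
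inclusion $S_{p+1}\subset S_p$ give
\begin{equation}\label{eqn: slope rules}
s_p(F^a)=s_p(F), \quad
s_p(FA)\leq(1+k'/k)\,s_p(F), \quad
s_{p+1}(F)\leq s_p(F).
\end{equation}


\section{Boundedness criterion}\label{sec: bounded}

In this section we prove the main estimate.
Let $B$ be a polydisc with coordinates $(t,y)=(t,y_2,y_3,\dots)$,
and let $B^\ast=\{t\ne0\}$.
Let $\psi\colon B\to X$ be a holomorphic map with $\psi(B^\ast)\subset\FGo$,
and let $V/G$ be the chart at $P=\psi(0)$.
We shrink $B$ and $V$ around their centers whenever convenient.
By (T2), $\psi$ has a multivalued lift $\phi\colon B^\ast\to V$.
We call a form on $B^\ast$ \textit{bounded} if its coefficients in the
coordinates $(t,y)$ are bounded.

\begin{proposition}\label{prop: bounded}
Let $F$ be a modular form of weight $pm$, $m\in\Z_{>0}$, with $s_p(F)\leq p$.
Then the multivalued $p$-forms $\phi^\ast(F^{1/m}dz_K)$ are bounded.
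\end{proposition}

\begin{proof}
Put $f=F/q^m$. By \eqref{eqn: slope}, the hypothesis says that
\begin{equation}\label{eqn: hypothesis}
\nu_D(f)\geq m(r_D-1) \quad\text{for every test divisor } D.
\end{equation}
In particular $f$ is holomorphic on $V$.
Since $F^{1/m}dz_K=f^{1/m}\cdot q\,dz_K$, it suffices to show that
$\phi^\ast(f^{1/m}\eta)$ is bounded for every holomorphic $p$-form $\eta$
on $V$.

Let $\gamma\in G$ be the monodromy of $\phi$ around $t=0$,
and let $e$ be its order.
As a function of $s=t^{1/e}$ and $y$, the map $\phi$ is single-valued and
bounded, hence holomorphic across $s=0$.
It satisfies $\phi(\exp(2\pi i/e)s,y)=\gamma\phi(s,y)$.
Expanding in powers of $s$, we find for a holomorphic function $u$ on $V$
and $0\leq\beta<1$ that
\begin{equation}\label{eqn: eigen}
u\circ\gamma=\exp(2\pi i\beta)\,u
\quad\Longrightarrow\quad
u\circ\phi\in t^{\beta}\,\mathcal{O}(B).
\end{equation}

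\textit{Case 1: $P\notin S_p$.}
Let $H=G$ if $P$ is a smooth point of $X$, and $H=H_\gamma$ otherwise.
Then $V/H$ is smooth, and it has coordinates $u_1,\dots,u_n$ with
$u_j\circ\gamma=\exp(2\pi i\beta_j)u_j$ and $0\leq\beta_j<1$.
By \eqref{eqn: eigen} we have $u_j\circ\phi=t^{\beta_j}b_j$ with $b_j$
holomorphic, so
\begin{equation*}
\phi^\ast du_j=t^{\beta_j}(db_j+\beta_jb_j\,dt/t).
\end{equation*}
If $\gamma\in H$, all $\beta_j$ vanish.
Otherwise any $p$ of them have sum $\geq1$, because $P\notin S_p$.
As $dt/t$ enters a wedge product at most once,
each $\phi^\ast du_K$ is bounded in both situations.

Write $\eta=\sum_Kc_K\,du_K$ with $c_K$ meromorphic on $V$,
and let $J$ be the Jacobian of $V\to V/H$.
Wedging $\eta$ with the $du_j$, $j\notin K$, shows that $Jc_K$ is holomorphic.
By (T2), $J$ vanishes only along ramification divisors, and there to order one.
Hence $f/J^m$ is holomorphic by \eqref{eqn: hypothesis}.
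Thus $|f^{1/m}c_K|=|f/J^m|^{1/m}\,|Jc_K|$ is bounded,
and so is $\phi^\ast(f^{1/m}\eta)$.

\textit{Case 2: $P\in S_p$.}
The form $\phi^\ast\eta$ is holomorphic in $(s,y)$,
and $e\,ds=t^{1/e-1}dt$.
So its coefficients in $(t,y)$ are $O(|t|^{1/e-1})$.
Take the toric resolution attached to $C=\langle\gamma\rangle$,
with $x_j\circ\gamma=\exp(2\pi i\alpha_j)x_j$ and $0\leq\alpha_j<1$.
Applying \eqref{eqn: eigen} to the $x_j$ gives
$f\circ\phi=O(|t|^{\wt_\alpha(f)})$.
It remains to check that
\begin{equation*}
\wt_\alpha(f)\geq m(1-1/e).
\end{equation*}

The vector $\alpha\in N$ lies in a cone spanned by a basis of $N$.
Hence $\alpha=\sum_iw_i$ for some primitive ray generators $w_i$,
repetitions allowed.
Let $r_i$ be the order of $w_i$ in $N/\Z^n$.
If $r_i>1$, the divisor of $w_i$ is either exceptional or a ramification
divisor of $V$, so it is a test divisor.
By \eqref{eqn: toric order} and \eqref{eqn: hypothesis} we get
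$\wt_{w_i}(f)\geq m(1-1/r_i)$, and this also holds when $r_i=1$. Therefore
\begin{equation*}
\wt_\alpha(f)\ \geq\ \sum_i\wt_{w_i}(f)\ \geq\ m\sum_i(1-1/r_i).
\end{equation*}
If two or more of the $r_i$ exceed $1$, the last sum is at least $1$.
If not, the largest $r_i$ is the order $e$ of $\alpha$ in $N/\Z^n$
(or the sum is empty and $e=1$), and the sum equals $1-1/e$.
\end{proof}


\section{Birational type of subvarieties}\label{sec: subvar}

In this section we deduce the two theorems.
Choose a smooth projective model $\tilde Y$ of $Y$ that maps holomorphically to
$X$.
Let $Y^\circ\subset\tilde Y$ be the complement of a divisor, small enough to map
isomorphically onto an open subset of $Y\cap\FGo$.
Proposition \ref{prop: bounded} applies to a polydisc around each smooth point
of the divisor $\tilde Y-Y^\circ$.
The other points of this divisor form a set of codimension $\geq2$ in
$\tilde Y$.

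\subsection{Proof of Theorem \ref{thm: main}}\label{ssec: proof}

Let $\Phi$ be a modular form of weight $pm$, with $m$ even and
$s_p(\Phi)\leq p$.
By \eqref{eqn: constant} and Proposition \ref{prop: bounded},
the tensor $\omega(\Phi)|_{Y^\circ}$ is bounded near each smooth point of
$\tilde Y-Y^\circ$.
By the theorems of Riemann and Hartogs it is holomorphic on $\tilde Y$.
By \eqref{eqn: nonzero} it is nonzero if $\Phi|_Y\not\equiv0$.

For (3), take $F$ with $s_p(F)\leq p$ and $F|_Y\not\equiv0$,
and put $\Phi=F^{2p}$.
We obtain a nonzero holomorphic tensor of positive degree on $\tilde Y$.
A rationally connected manifold has no such tensor (\cite{Ko} IV.3.8).

For (2), take $F$ of weight $k$ with $s_p(F)<p$ and $F|_Y\not\equiv0$.
By \cite{BB} there are modular forms $A_0,\dots,A_M$ of a common weight $k'$
which embed the Baily--Borel compactification in $\proj^M$.
We may assume $A_0|_Y\not\equiv0$. The forms
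\begin{equation}\label{eqn: Phi}
\Phi_i=(F^aA_i)^{2p}
\end{equation}
have weight $pm$ with $m=2(ak+k')$,
and \eqref{eqn: slope rules} gives $s_p(\Phi_i)\leq p$ for large $a$.
The tensors $\omega_i=\omega(\Phi_i)$ are therefore holomorphic on $\tilde Y$,
with $\omega_0\ne0$ and $\omega_i=(A_i/A_0)^{2p}\omega_0$.
The functions $A_i/A_0$ generate $\C(Y)$, so $Y$ is of Freitag general type.

For (1), we may replace $p$ by $\dim Y=\rk(Y)$, by \eqref{eqn: slope rules}.
The $\omega_i$ are then pluricanonical forms, so $Y$ is of general type.
\qed

\subsection{Removing the rank condition}\label{ssec: no rank}

To prove Theorem \ref{thm: no rank}, we replace $g_\xi$ by the Hermitian form
\begin{equation*}
h_\xi(a,b)=-(\partial_a\xi,\overline{\partial_b\xi})
+\frac{(\partial_a\xi,\bar\xi)\,\overline{(\partial_b\xi,\bar\xi)}}
{(\xi,\bar\xi)},
\qquad a,b\in T\D.
\end{equation*}
It is positive definite and satisfies $h_{c\xi}=|c|^2h_\xi$.
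By \eqref{eqn: slope rules} we may assume $p=\dim Y$.
For a modular form $\Phi$ of weight $pm$ and local coordinates $y_1,\dots,y_p$
on $\tilde Y$, the function
\begin{equation*}
\varphi_\Phi=\log\left(|\Phi_\xi|^{2/m}
\det h_\xi(\partial/\partial y_i,\partial/\partial y_j)\right)
\end{equation*}
on $Y^\circ$ depends neither on $\xi$ nor on the local lift to $\D$.
Under coordinate changes it transforms as the weight of a metric on the
canonical bundle.

The next lemma is a form of the classical curvature computation for $\D$.
In the notation of \cite{Ca} it says that $C_p\geq p/n$, so for neat $\Gamma$
the first half of Theorem \ref{thm: no rank} can also be deduced from it and
\cite{Ca} Theorem 1.
See \cite{Ra} for related positivity properties of Hodge metrics.

\begin{lemma}\label{lem: psh}
If $\Phi|_Y\not\equiv0$, then $\varphi_\Phi$ is plurisubharmonic on $Y^\circ$.
\end{lemma}

\begin{proof}
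We work at a point $[\xi_0]$ with $(\xi_0,\bar\xi_0)=1$.
Identify $\langle\xi_0,\bar\xi_0\rangle^\perp$ with $\C^n$, compatibly with
conjugation, so that $(x,x')=-x\cdot x'$.
In the frame $\xi=\xi_0+x+\frac12(x\cdot x)\bar\xi_0$ we have
\begin{equation*}
h_\xi(a,b)=a\cdot\bar b-(a\cdot x)\overline{(b\cdot x)}
+(a\cdot\bar x)\overline{(b\cdot\bar x)}+O(|x|^4).
\end{equation*}
Choose the coordinates on $Y$ so that $x=\sum y_ie_i+O(|y|^2)$ with
$e_i\cdot\bar e_j=\delta_{ij}$.
Put $a_i=\partial x/\partial y_i$ and $x'=\sum y_ie_i$. Then
\begin{equation*}
\log\det h_\xi(a_i,a_j)=\log\det(a_i\cdot\bar a_j)
+\Bigl(|x'|^2-\sum_i|e_i\cdot x'|^2\Bigr)+O(|y|^3).
\end{equation*}
By the Cauchy--Binet formula, $\det(a_i\cdot\bar a_j)$ is a sum of squared
moduli of holomorphic functions, so the first term is plurisubharmonic.
The second is a Hermitian form in $y$, semipositive by Bessel's inequality.
Thus the Levi form at $y=0$ is semipositive.
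Finally, $\log|\Phi_\xi|$ is plurisubharmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: no rank}]
Suppose that $s_p(\Phi)\leq p$ and $\Phi|_Y\not\equiv0$.
We first bound $\varphi_\Phi$ on a polydisc $B$ around a smooth point of
$\tilde Y-Y^\circ$, with the notation of \S\ref{sec: bounded}.
In the frame \eqref{eqn: tube}, with $\rho={\rm Im}\,z$, we have
\begin{equation*}
h_\xi(a,a)=-(a,\bar a)+2\,|(a,\rho)|^2/(\rho,\rho).
\end{equation*}
By (T1), near the center of $V$ we can write
$\rho=\rho_0+\sum_{j\leq d}\lambda_jv_j$,
where $\rho_0$ stays in a compact subset of $\mathcal{C}$ and
$0\leq\lambda_j\leq-\log|q_j|$.
Hence $(\rho,\rho)\geq(\rho_0,\rho_0)$ is bounded away from $0$.
Also $\rho\circ\phi=O(-\log|t|)$, since $q\circ\phi$ has no zero outside $s=0$.
So along $\phi$ the form $h_\xi$ is at most $O((\log|t|)^2)$ times the Euclidean
metric in $z$.
The Cauchy--Binet formula and Proposition \ref{prop: bounded} now give
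$\exp(\varphi_\Phi)=O((\log|t|)^{2p})$.

In particular $\varphi_\Phi+\epsilon\log|t|\to-\infty$ as $t\to0$,
for every $\epsilon>0$.
Applying the maximum principle in $t$ and letting $\epsilon\to0$,
we see that $\varphi_\Phi$ is locally bounded above on $B$.
It therefore extends plurisubharmonically over $t=0$,
and then over the remaining set of codimension $\geq2$.

A line bundle on a projective manifold that has a singular metric with
plurisubharmonic weights is pseudoeffective (\cite{De}).
If $Y\not\subset Z_p'$, we conclude that $K_{\tilde Y}$ is pseudoeffective.
Then $Y$ is not uniruled, because $K_{\tilde Y}$ has negative degree on a
covering family of rational curves.

If $Y\not\subset Z_p$, take the forms \eqref{eqn: Phi},
omitting those that vanish identically on $Y$.
Let $\mathcal{A}$ be the pullback of $\mathcal{O}(1)$ under
$\tilde Y\to\proj^M$, which is big. We have
\begin{equation*}
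\varphi_{\Phi_i}-\varphi_{\Phi_j}=(2p/m)\log|A_i/A_j|^2.
\end{equation*}
So the functions $\varphi_{\Phi_i}$ on the open sets $\{A_i\ne0\}$ are
plurisubharmonic weights for $K_{\tilde Y}-(2p/m)\mathcal{A}$.
This class is thus pseudoeffective, and $K_{\tilde Y}$ is big.
\end{proof}


\end{document}
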